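# Density fluctuations of cut-and-project sets: a sharp generic law for every window, and prescribed asymptotics for every lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund and Hartnick proved that cut-and-project processes with a Fourier smooth window are hyperuniform for almost every lattice, and that Liouville lattices can give large fluctuations along a sequence of scales. We strengthen both results. For every bounded Borel window, almost every lattice gives a hyperuniform process, and an integral test determines the exact rate. Conversely, for every irreducible lattice, a regular window can realize any continuous monotone decay of the diffraction at the origin, from arbitrarily slow to $\varepsilon^{\alpha}$ with $\alpha<2d$. In particular, number variance asymptotic to $\lambda R^s$ occurs exactly when $d-1<s<2d$.

## 1. Introduction

Let $d,m\ge1$ and $n=d+m$. A lattice $\Gamma\subset\mathbb R^d\times\mathbb R^m$, with elements $\gamma=(\gamma_1,\gamma_2)$, is *irreducible* if both coordinate projections are injective on $\Gamma$ and have dense image. Almost every lattice is irreducible. The dual lattice $L=\Gamma^\perp$ of an irreducible lattice is irreducible.

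A *window* is a bounded Borel set $W\subset\mathbb R^m$ of positive measure. It is *regular* if it is the closure of its interior and $\partial W$ is null. The cut-and-project process is
$$\Lambda=\{t+\gamma_1:\gamma\in\Gamma,\ u+\gamma_2\in W\},\qquad (t,u)\text{ uniform in }\mathbb R^n/\Gamma .$$

Write $e(z)=e^{2\pi iz}$ and $\widehat h(y)=\int h(u)e(-y\cdot u)\,du$. Let $B_R$ be the closed centered ball of radius $R$. Let $Z(\varepsilon)$ be the centered diffraction mass of $B_\varepsilon$, and let $V(R)=\operatorname{Var}\#(\Lambda\cap B_R)$. With $f=|\widehat\chi_W|^2$, Parseval's identity on $\mathbb R^n/\Gamma$ gives (see [BH, Appendix A])
$$Z(\varepsilon)=\frac1{\operatorname{covol}(\Gamma)^2}\sum_{\substack{(x,y)\in L\\0<|x|\le\varepsilon}}f(y),\qquad V(R)=\frac1{\operatorname{covol}(\Gamma)^2}\sum_{(x,y)\in L\setminus0}|\widehat\chi_{B_R}(x)|^2f(y).\tag{1}$$
The process is *hyperuniform* if $V(R)=o(R^d)$. By [BH, Theorem 1.1], this is equivalent to $Z(\varepsilon)=o(\varepsilon^d)$.

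### Previous results

Björklund and Hartnick [BH, Theorems 1.4–1.7] proved the following.

1. Suppose $W$ is *Fourier smooth*: $f(y)\le C(1+|y|)^{-m-\vartheta}$ for some $\vartheta>0$. Then for almost every lattice, and for arithmetic lattices, $Z(\varepsilon)=O(\varepsilon^\alpha)$ for all $\alpha<d(m+\vartheta)/m$. In particular, the process is hyperuniform. The hypothesis holds for balls but fails already for squares.
2. For $d=m=1$, certain Liouville lattices and interval windows satisfy $\limsup_{\varepsilon\to0}Z(\varepsilon)/\varepsilon^\alpha=\infty$ for all $\alpha>0$. The authors note that their techniques give no lower bounds along all radii.
3. There is a random Meyer set in $\mathbb R$ for which $V(R)/R$ has a positive limit. It is built from a mixing system and is not a cut-and-project process.

Their appendix to [KL] extends the second result to higher dimensions, again along subsequences and for Liouville-type lattices. Discrepancy bounds for typical lattices are known for box-shaped windows, and under assumptions on the dimension of $\partial W$ [HKW, RSW, KL]. Björklund [B2, Appendix B] gives a one-parameter family on the line that is hyperuniform for almost every parameter and intermittent for a residual set of parameters. In [B1] he realizes arbitrary free ergodic actions by hyperuniform Delone processes, which are not required to be cut-and-project sets.

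### New results

Our first theorem removes all regularity assumptions on the window and gives necessary and sufficient conditions for each rate.

**Theorem A.** *Let $W$ be any window.*

1. *For almost every $\Gamma$, the process is hyperuniform.*
2. *Let $\psi:(0,\infty)\to(0,\infty)$ be continuous, with $\psi(\varepsilon)/\varepsilon^d$ nondecreasing. Set $\psi^{-1}(0)=0$ and*
$$I=\int_{\mathbb R^m}\psi^{-1}\big(|\widehat\chi_W(y)|^2\big)^d\,dy .$$
*Then, for almost every $\Gamma$,*
$$\limsup_{\varepsilon\to0}\frac{Z(\varepsilon)}{\psi(\varepsilon)}=\begin{cases}0&\text{if }I<\infty,\\ \infty&\text{if }I=\infty.\end{cases}$$
3. *Let $d-1\le s<d$. If $\widehat\chi_W\in L^{2d/(2d-s)}$, then $V(R)=O(R^s)$ for almost every $\Gamma$. Otherwise $\limsup_{R\to\infty}V(R)/R^s=\infty$ for almost every $\Gamma$.*

**Corollary B.** *Let $p(W)=\inf\{p>0:\widehat\chi_W\in L^p\}$. Then $1\le p(W)\le2$, and for almost every $\Gamma$,*
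$$\sup\{\alpha:Z(\varepsilon)=O(\varepsilon^\alpha)\}=2d/p(W).$$
*In particular, the following hold for almost every $\Gamma$.*

1. *If $W$ is a finite union of convex polytopes, this exponent has the largest possible value $2d$. If moreover $d\ge2$, then $V(R)=O(R^{d-1})$.*
2. *If $W$ is a ball and $q=(m+1)/m$, then $Z(\varepsilon)=\varepsilon^{dq+o(1)}$. The upper limit of $Z(\varepsilon)/(\varepsilon^d\log^\beta(1/\varepsilon))^q$ is $0$ for $\beta>1$ and $\infty$ for $\beta\le1$. Moreover, $V(R)=O(R^{d-1})$ if and only if $d>m$.*

Our second theorem replaces Liouville lattices by all irreducible lattices, and lower bounds along subsequences by exact asymptotics.

**Theorem C.** *Let $\Gamma$ be any irreducible lattice. Let $\psi:[0,1]\to[0,\infty)$ be continuous and nondecreasing, with $\psi(0)=0$ and $\psi(\varepsilon)\ge c\varepsilon^\alpha$ for some $c>0$ and $0<\alpha<2d$. Then there is a regular window $W$ such that*
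$$\lim_{\varepsilon\to0}Z(\varepsilon)/\psi(\varepsilon)=1 .$$
*Given any regular window $W_0$ and any nonempty open set $O\subset\mathbb R^m$, one can take $W$ equal to $W_0$ outside $O$.*

**Corollary D.** *Let $\Gamma$ be irreducible and $\lambda>0$. If $d-1<s<2d$, there is a regular window with $V(R)\sim\lambda R^s$ as $R\to\infty$. For any other real $s$, no window has this property.*

The case $s=d$ gives a regular cut-and-project process with Euclidean internal space and positive asymptotic number variance. A single example thus answers both Problems 1.2 and 1.3 of [BH], which were solved there separately. Such examples exist in all dimensions, even over arithmetic lattices such as the Fibonacci lattice. They also show that the exceptional null set in Theorem A must depend on $W$.

The windows in Theorem C are more complicated than intervals or balls. For $m=1$, they can be taken to consist of intervals accumulating at a single point. For $d=m=1$, finitely many intervals cannot suffice (Section 7).

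**Methods.** Theorem A rests on a maximal inequality on the space of lattices. Its proof uses truncation as in Etemadi's proof of the strong law [E], and the integral test parallels the classical one for subordinators [Be, Chapter III].

For Theorem C we first prescribe the Bragg peaks of a weight with values in $[0,1]$. For quasi-periodic random measures, prescribing peaks is a known idea [LR, §3.5]. The main work is to replace the weight by the indicator of a regular set, with a negligible error at all small frequencies and with no Diophantine hypothesis. We alternate an exact local correction with a rounding procedure modeled on those of Beck–Fiala [BF] and Deville–Tillé [DT].

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. Dilating $W$ and the internal coordinate of $\Gamma$ by the same factor does not change the process. The integrability conditions in Theorem A are invariant under dilation of $W$; for $I$, this follows from the subadditivity shown in Section 3. We therefore assume $\operatorname{covol}(\Gamma)=1$ throughout.

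The Bessel formula for the Fourier transform of a ball gives $|\widehat\chi_{B_R}(x)|^2=R^{2d}\Theta(R|x|)$. Here $\Theta$ is continuous, $\Theta(0)>0$, and
$$\Theta(t)=\pi^{-2}t^{-d-1}\big(\cos^2(2\pi t-\theta_d)+O(1/t)\big)\quad(t\to\infty),\qquad\theta_d=\tfrac{(d+1)\pi}4.\tag{2}$$
In particular, for some $c_0>0$,
$$V(R)\ge c_0R^{2d}Z(c_0/R).\tag{3}$$

For a bounded Borel function $h$ on $\mathbb R^m$ with bounded support, define the seminorm
$$[h]_\varepsilon=\Big(\sum_{(x,y)\in L,\ 0<|x|\le\varepsilon}|\widehat h(y)|^2\Big)^{1/2}.$$
Thus $Z(\varepsilon)=[\chi_W]_\varepsilon^2$.

Call $A\subset\mathbb R^m$ *$r$-sparse* if every $\gamma\in\Gamma\setminus0$ with $\gamma_2\in A-A$ has $|\gamma_1|>r$. For each $r$, all sets of sufficiently small diameter are $r$-sparse, since $\Gamma$ is discrete and irreducible.

**Lemma 1.** *If $h$ vanishes outside a $(1/\varepsilon)$-sparse set, then $[h]_\varepsilon^2\le C_d\,\varepsilon^d\|h\|_2^2$. If $h$ vanishes outside a bounded set $D$, then*
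$$[h]_\varepsilon^2\le C_{\Gamma,D}\max(1,\varepsilon)^d\|h\|_2^2.\tag{4}$$

*Proof.* Let $B=B_{1/(8\varepsilon)}$. Then $|\widehat\chi_B(x)|\ge|B|/2$ for $|x|\le\varepsilon$. By sparseness, at most one $\Gamma$-translate of $\chi_B\otimes h$ is nonzero at any point. Parseval's identity for the sum of these translates gives
$$\sum_{(x,y)\in L}|\widehat\chi_B(x)\widehat h(y)|^2=|B|\,\|h\|_2^2.$$
This proves the first claim. For (4), cover $D$ by finitely many disjoint $1$-sparse cubes, and use monotonicity in $\varepsilon$ when $\varepsilon<1$. ∎

## 3. Generic lattices

Duality preserves the invariant probability measure on unimodular lattices, so we let $L$ be random with this law. Let $L_{\rm pr}$ denote its set of primitive vectors. We use the following known facts, valid for $n\ge2$ and even Borel functions $F\ge0$ in $L^1(\mathbb R^n)$:
$$\mathbb E\sum_{L\setminus0}F=\int F,\qquad\mathbb E\sum_{L_{\rm pr}}F=\frac1{\zeta(n)}\int F,\qquad\operatorname{Var}\sum_{L_{\rm pr}}F\le C_n\int F^2.\tag{5}$$

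The first two are Siegel's formulas [S]. For $n\ge3$, the third follows from Rogers' formula [R]. For $n=2$, it follows from the $\mathrm{SL}_2$ case of [KY, Theorem 1]; see also [AM]. The second-moment bound extends from bounded compactly supported $F$ by monotone convergence.

For an even Borel function $g\ge0$ in $L^1(\mathbb R^m)$, put
$$S_g(\varepsilon)=\sum_{(x,y)\in L,\ 0<|x|\le\varepsilon}g(y),\qquad Mg=\sup_{\varepsilon>0}\varepsilon^{-d}S_g(\varepsilon).$$

**Proposition 2.** *We have $\mathbb E[(Mg)^{3/4}]\le C\|g\|_1^{3/4}$. Moreover, $S_g(\varepsilon)=o(\varepsilon^d)$ almost surely as $\varepsilon\to0$.*

*Proof.* Define $S'_g$ and $M'g$ in the same way, using only primitive vectors. Let $v$ be the volume of the unit ball in $\mathbb R^d$. We first show that
$$\mathbb P(M'g>2^{d+1})\le C\|g\|_1.\tag{6}$$
We may assume $v\|g\|_1\le1$.

The region $\{(x,y):|x|^d<g(y)\}$ has volume $v\|g\|_1$. Outside an event of probability at most $v\|g\|_1$, it contains no nonzero point of $L$. In that case, for every $t\in\{2^{jd}:j\in\mathbb Z\}$,
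$$S'_g(t^{1/d})\le X_t:=\sum_{(x,y)\in L_{\rm pr},\ |x|^d\le t}\min(g(y),t).$$
By (5), $\mathbb EX_t\le t$. Chebyshev's inequality and two geometric series give
$$\sum_t\mathbb P(X_t>2t)\le C\int\sum_t\frac{\min(g(y),t)^2}{t}\,dy\le C\|g\|_1 .$$
Outside all these exceptional events, monotonicity of $S'_g$ gives $M'g\le2^{d+1}$. This proves (6).

By homogeneity, $\mathbb P(M'g>\tau)\le C\|g\|_1/\tau$ for all $\tau>0$. Integrating gives $\mathbb E[(M'g)^{3/4}]\le C\|g\|_1^{3/4}$.

Now let $g_k(y)=g(ky)$. Every nonzero lattice vector is a positive integer multiple of a unique primitive vector, so $Mg\le\sum_{k\ge1}k^{-d}M'g_k$. Since $\|g_k\|_1=k^{-m}\|g\|_1$ and $n\ge2$,
$$\mathbb E[(Mg)^{3/4}]\le C\sum_{k\ge1}k^{-3n/4}\|g\|_1^{3/4}\le C\|g\|_1^{3/4}.$$

Finally, fix $H>0$. By discreteness, points with $|y|\le H$ do not contribute to $S_g(\varepsilon)$ for small $\varepsilon$. Hence
$$\limsup_{\varepsilon\to0}\varepsilon^{-d}S_g(\varepsilon)\le M(g\chi_{\{|y|>H\}}).$$
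The moment of order $3/4$ of the right side tends to $0$ as $H\to\infty$. So the left side vanishes almost surely. ∎

### Proof of Theorem A

Part 1 is Proposition 2 applied to $f=|\widehat\chi_W|^2$, which is integrable by Plancherel's theorem.

For part 2, put $\Phi=(\psi^{-1})^d$. Then $\Phi$ is increasing and $\Phi(z)/z$ is nonincreasing, so $\Phi$ is countably subadditive. If $I<\infty$, Proposition 2 gives
$$\Phi(Z(\varepsilon))\le S_{\Phi\circ f}(\varepsilon)=o(\varepsilon^d)$$
almost surely. Thus for each $\theta\in(0,1)$ and all small $\varepsilon$, we have $Z(\varepsilon)\le\psi(\theta\varepsilon)\le\theta^d\psi(\varepsilon)$.

Suppose instead that $I=\infty$. For each integer $k\ge1$, the symmetric set
$$\{(x,y):k|x|\le\psi^{-1}(f(y))\}$$
has infinite volume. Apply (5) and Chebyshev's inequality to its intersections with large balls. It follows that the set almost surely contains infinitely many points of $L$. Since $f$ is bounded and tends to $0$ at infinity, $0<|x|\to0$ along these points. Each of them satisfies
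$$Z(|x|)\ge f(y)\ge\psi(k|x|)\ge k^d\psi(|x|).$$
As $k$ is arbitrary, part 2 follows.

For part 3, put $a=2d-s\in(d,d+1]$. Then
$$\iint\min\big(1,f(y)|x|^{-a}\big)\,dx\,dy=C\int f^{d/a}.$$
If this is finite, (5) implies that $\sum_{L\setminus0}f(y)|x|^{-a}<\infty$ almost surely. Since $\Theta(t)\le Ct^{-a}$, formula (1) gives $V(R)=O(R^s)$. If it is infinite, apply part 2 with $\psi(\varepsilon)=\varepsilon^a$ and use (3). ∎

### Proof of Corollary B

The function $\widehat\chi_W$ lies in $L^2\cap L^\infty$. It is not in $L^1$, because $\chi_W$ is not almost everywhere equal to a continuous function. Hence $1\le p(W)\le2$. The exponent formula follows from Theorem A with $\psi(\varepsilon)=\varepsilon^\alpha$, for rational $\alpha\ge d$.

For polytopes we recall the standard proof that $p(W)=1$. The indicator of a convex polytope is a function in $C_c^\infty$ times finitely many indicators of half-spaces. Each of the latter is an $L^p$ Fourier multiplier for $1<p<\infty$, by M. Riesz's theorem. Inclusion–exclusion handles finite unions. The variance bound follows from Theorem A, since $2d/(d+1)>1$ for $d\ge2$.

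For a ball, (2) in dimension $m$ gives $f(y)\le C(1+|y|)^{-m-1}$. For large $H$, it also gives a symmetric set $Y_H\subset\{H\le|y|<2H\}$ with $|Y_H|\ge cH^m$, on which $f\ge cH^{-m-1}$. Thus $\widehat\chi_W\in L^p$ exactly when $p>2m/(m+1)$. This gives the variance criterion.

Take $\psi(\varepsilon)=(\varepsilon^d\log^\beta(1/\varepsilon))^q$ near $0$, and extend it by a multiple of $\varepsilon^d$. Then $\Phi(z)\asymp z^{1/q}\log^{-\beta}(1/z)$ near $0$. The $j$th dyadic shell contributes $\asymp j^{-\beta}$ to $I$, which gives the statement on upper limits.

For the lower bound along all radii, let $H_j^m=j^22^{jd}$. The set $B_{2^{-j}}\times Y_{H_j}$ has volume at least $cj^2$. By (5), it misses $L$ with probability $O(j^{-2})$. By Borel–Cantelli, almost surely $Z(2^{-j})\ge c(j^22^{jd})^{-q}$ for all large $j$. Monotonicity of $Z$ and the upper bound give $Z(\varepsilon)=\varepsilon^{dq+o(1)}$. ∎

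## 4. Cancelling low frequencies inside a small cube

From now on $\Gamma$ is a fixed irreducible lattice. Fix a regular window $W_0$.

Let $\mathcal A$ be the ring of sets generated by the bounded half-open boxes and all translates of $W_0$. It is translation invariant, and its members are bounded Borel sets with null boundary. A *simple function* is a finite real linear combination of indicators of members of $\mathcal A$. Let $\mathcal S$ be the space of boundedly supported uniform limits of simple functions. It is a translation-invariant algebra containing all real continuous functions of compact support.

Fix a real even Schwartz function $K$ on $\mathbb R^d$ with $0\le\widehat K\le1$, such that $\widehat K=1$ on $B_1$ and $\widehat K=0$ outside $B_2$. Put $w(t)=(1+|t|^2)^{-(d+1)/2}$, so that $|K|+|\nabla K|\le Cw$. Define
$$P_\delta h(u)=\delta^d\sum_{\gamma\in\Gamma}K(\delta\gamma_1)h(u+\gamma_2).$$

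For bounded $D\subset\mathbb R^m$, the sum $\sum_{u+\gamma_2\in D}|K(\delta\gamma_1)|$ is bounded uniformly in $u$, since $D$ is a finite union of $1$-sparse sets. This has three consequences for fixed $\delta$ and functions supported in $D$. The operator $P_\delta$ is bounded in the supremum norm. For real $\phi\in C_c(\mathbb R^m)$, the map $h\mapsto\phi P_\delta h$ is bounded in $L^1$. Finally, this map sends members of $\mathcal S$ into $\mathcal S$.

For $h\in C_c^\infty$, Poisson summation gives the absolutely convergent expansion
$$P_\delta h(u)=\sum_{(x,y)\in L}\widehat K(x/\delta)\,\widehat h(y)\,e(y\cdot u).\tag{7}$$

The next lemma is a form of the standard uniform distribution theorem for model sets.

**Lemma 3.** *For $A\in\mathcal A$, we have $P_\delta\chi_A\to|A|$ uniformly as $\delta\to0$.*

*Proof.* Define $P^w_\delta$ using $w$ in place of $K$. Formula (7) also holds for this kernel, and $\widehat w(x)$ is a multiple of $e^{-2\pi|x|}$. Every nonzero point of $L$ has $x\ne0$. So for $h\in C_c^\infty$, dominated convergence gives $P_\delta h\to\int h$ and $P^w_\delta h\to\widehat w(0)\int h$ uniformly.

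Choose $h^\pm\in C_c^\infty$ with $h^-\le\chi_A\le h^+$ and $\int(h^+-h^-)$ arbitrarily small. The claim follows from $|P_\delta(\chi_A-h^-)|\le CP^w_\delta(h^+-h^-)$. ∎

**Lemma 4.** *Let $Q$ be a cube with center $u_0$. There are $\varepsilon_Q\in(0,1]$ and a continuous $\phi\ge0$, supported in the interior of $Q$, with $\phi(u_0)>0$ and $\int\phi=1$, such that:*

(a) *$\widehat\phi(y)=0$ for all $(x,y)\in L$ with $0<|x|\le3\varepsilon_Q$;*

(b) *for $h\in\mathcal S$, $0<\delta\le\varepsilon_Q$, and $(x,y)\in L$ with $|x|\le\varepsilon_Q$,*
$$\widehat{\phi P_\delta h}(y)=\widehat K(x/\delta)\,\widehat h(y).$$

*Proof.* Choose a smooth $\phi_0\ge0$ supported in the interior of $Q$, with $\phi_0(u_0)>0$ and $\int\phi_0=1$. The sum of $|\widehat\phi_0(y)|$ over points of $L$ with $|x|\le1$ converges. We can therefore choose $\varepsilon_Q$ so that
$$\sum_{(x,y)\in L,\ 0<|x|\le6\varepsilon_Q}|\widehat\phi_0(y)|\le\tfrac13 .$$

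Let $\Sigma=\{(x,y)\in L:|x|\le3\varepsilon_Q\}$. Consider the operator on $\ell^1(\Sigma)$ given by
$$(\mathsf Hz)(x,y)=\sum_{(x',y')\in\Sigma}\widehat\phi_0(y-y')\,z(x',y').$$
Distinct points of $L$ have distinct first coordinates, so $\|\mathsf H-\mathrm{Id}\|\le1/3$. Hence $z=\mathsf H^{-1}\mathbf 1_{\{0\}}$ satisfies $\|z-\mathbf 1_{\{0\}}\|_1\le1/2$. Put
$$\phi_1(u)=\phi_0(u)\sum_{(x,y)\in\Sigma}z(x,y)e(y\cdot u).$$
Then $\widehat\phi_1(0)=1$, and $\widehat\phi_1(y)=0$ at every nonzero point of $\Sigma$. Since $\Sigma=-\Sigma$, the same holds for $\phi=\operatorname{Re}\phi_1$. Also $\phi\ge\phi_0/2$. This proves everything except (b).

For smooth $h$, (7) gives
$$\widehat{\phi P_\delta h}(y)=\sum_{(x',y')\in L}\widehat K(x'/\delta)\,\widehat h(y')\,\widehat\phi(y-y').$$
Every contributing term has $|x-x'|\le3\varepsilon_Q$. By (a), only the term $(x',y')=(x,y)$ survives. The general case follows by $L^1$ approximation with uniformly bounded supports. ∎

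## 5. Rounding a weight to a set

Fix $0<\kappa<d$. The constants in the next lemma depend only on $d$, $\kappa$ and $K$. In particular, they do not depend on $\delta$.

**Lemma 5.** *Let $r\ge1$, let $A\in\mathcal A$ be $r$-sparse, and let $g\in\mathcal S$ satisfy $0\le g\le\chi_A$. Let $\delta\le1/r$ be a power of $2$. Then there is $E\in\mathcal A$, $E\subset A$, such that $h=\chi_E-g$ satisfies*
$$[h]_\varepsilon^2\le Cr^{\kappa-d}\varepsilon^{d+\kappa}\qquad(\delta\le\varepsilon\le1),\tag{8}$$
$$\sup|P_\delta h|\le C\delta\log(2/\delta).\tag{9}$$

*Proof.* For fixed $A$ and $\delta$, a sufficiently small uniform change of $g$ affects these estimates negligibly, by (4) and the boundedness of $P_\delta$. So we may assume that $g$ is simple.

We change $g$ by a finite sequence of random moves. The current function $G$ will always be simple, with $0\le G\le\chi_A$. Call $u$ *undecided* if $0<G(u)<1$, and *decided* otherwise. No move changes $G$ at a decided point.

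**Step 1: the moves.** Let $N\ge2$ be one more than the dimension of the space of real polynomials on $\mathbb R^d$ of degree less than $d$. A *pattern* is an $N$-element set $T\subset\Gamma$ containing $0$, such that $\gamma_2\in A-A$ and $|\gamma_1|\le1/\delta$ for all $\gamma\in T$. There are finitely many patterns. The *size* of a pattern is
$$\rho(T)=\max_{\gamma\in T}|\gamma_1|\in(r,1/\delta].$$
By linear dependence, for each pattern we can choose real numbers $c_\gamma$ with $\max|c_\gamma|=1$ and
$$\sum_{\gamma\in T}c_\gamma\,p(\gamma_1)=0\quad\text{for all polynomials $p$ of degree less than }d.\tag{10}$$

Partition $A$ into finitely many $(2/\delta)$-sparse members of $\mathcal A$, called *cells*. For any cell $D$ and pattern $T$, the sets $D+\gamma_2$, $\gamma\in T$, are pairwise disjoint.

Go through the patterns in order of nondecreasing size. For each pattern $T$, go through the cells $D$ and make the following move. Let
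$$Y=\{u\in D:u+\gamma_2\text{ is undecided for every }\gamma\in T\}.$$
For $u\in Y$, consider the real numbers $z$ such that $G(u+\gamma_2)+zc_\gamma\in[0,1]$ for all $\gamma\in T$. They form an interval $[-a(u),b(u)]$ with $0<a(u),b(u)\le1$.

Draw one new independent uniform variable $\theta\in(0,1)$. Put $\sigma=0$ outside $Y$, and for $u\in Y$ put
$$\sigma(u)=\begin{cases}b(u)&\text{if }\theta\le a(u)/(a(u)+b(u)),\\-a(u)&\text{otherwise.}\end{cases}$$
Add to $G$ the increment
$$\Delta=\sum_{\gamma\in T}c_\gamma\,\sigma(\cdot-\gamma_2).$$
The new function is simple and lies between $0$ and $\chi_A$. The increment has conditional mean zero. For each $u\in Y$, at least one of the points $u+\gamma_2$ becomes decided. Thus the measure of the undecided set drops by at least $|Y|$.

After all patterns have been processed, make one *final move* for each cell: draw a new uniform $\theta$ and replace $G$ on that cell by $\mathbf 1_{\{\theta<G\}}$. These increments also have conditional mean zero.

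The result is $\chi_E$ for a random $E\in\mathcal A$ with $E\subset A$. The procedure has only finitely many possible sequences of functions $G$.

**Step 2: few points remain undecided.** For $r\le\rho\le1/\delta$, let $U_\rho$ be the undecided set once all patterns of size at most $\rho$ have been processed. We claim that, for every $u\in\mathbb R^m$ and every $B\subset\mathbb R^d$ of diameter at most $\rho$,
$$\#\{\gamma\in\Gamma:\gamma_1\in B,\ u+\gamma_2\in U_\rho\}<N.$$
Suppose there were $N$ such elements. Subtracting one of them, say $\beta$, gives a pattern of size at most $\rho$. The move for that pattern and the cell containing $u+\beta_2$ would have decided one of the $N$ points. This proves the claim.

It follows that
$$|U_\rho|\le C\rho^{-d},\qquad\delta^d\sum_{\gamma\in\Gamma}w(\delta\gamma_1)\chi_{U_\rho}(u+\gamma_2)\le C\rho^{-d}.\tag{11}$$
For the first bound, integrate $\sum_\gamma\chi_{B_{\rho/2}}(t+\gamma_1)\chi_{U_\rho}(u+\gamma_2)<N$ over $\mathbb R^n/\Gamma$. For the second, tile $\mathbb R^d$ by cubes of diameter $\rho$. On each cube, $w(\delta\,\cdot)$ varies by a bounded factor.

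Put $\rho_j=2^jr$ for those $j\ge0$ with $2^jr<1/\delta$. Let *group $j$* consist of the pattern moves with $\rho_j<\rho(T)\le2\rho_j$. All points decided in group $j$ belong to $U_{\rho_j}$. In particular,
$$\sum_{\text{moves in group }j}|Y|\le C\rho_j^{-d}.\tag{12}$$

**Step 3: some outcome satisfies (8).** Consider the nonnegative quadratic form
$$\mathcal E(h)=\sum_\varepsilon\varepsilon^{-d-\kappa}[h]_\varepsilon^2,$$
where $\varepsilon$ runs over the powers of $2$ in $[\delta,1]$. The increments are martingale differences, so
$$\mathbb E\,\mathcal E(\chi_E-g)=\mathbb E\sum_\Delta\mathcal E(\Delta).$$

For $(x,y)\in L$ and $\gamma\in\Gamma$, we have $e(-y\cdot\gamma_2)=e(x\cdot\gamma_1)$. So the increment of a pattern move satisfies
$$\widehat\Delta(y)=\widehat\sigma(y)\sum_{\gamma\in T}c_\gamma e(x\cdot\gamma_1).$$
By (10) and Taylor's formula, the last sum has modulus at most $C\min(1,|x|\rho(T))^d$.

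The function $\sigma$ vanishes outside one cell, and $|\sigma|\le\chi_Y$. Lemma 1 gives $[\sigma]_\varepsilon^2\le C\varepsilon^d|Y|$ for $\varepsilon\ge\delta$. Hence
$$\mathcal E(\Delta)\le C|Y|\sum_\varepsilon\varepsilon^{-\kappa}\min(1,\varepsilon\rho(T))^{2d}\le C|Y|\rho(T)^\kappa.$$
For the final move in a cell $D$, Lemma 1 gives $\mathcal E(\Delta)\le C\delta^{-\kappa}|D\cap U_{1/\delta}|$. By (11) and (12),
$$\sum_\Delta\mathcal E(\Delta)\le C\sum_j\rho_j^{\kappa-d}+C\delta^{d-\kappa}\le Cr^{\kappa-d}.$$
Therefore some outcome has $\mathcal E(\chi_E-g)\le Cr^{\kappa-d}$. This gives (8) for powers of $2$, and monotonicity gives it for all $\varepsilon\in[\delta,1]$.

**Step 4: every outcome satisfies (9).** Fix $u$. For a pattern move,
$$P_\delta\Delta(u)=\delta^d\sum_{\beta\in\Gamma}\sigma(u+\beta_2)\sum_{\gamma\in T}c_\gamma K\big(\delta(\beta_1+\gamma_1)\big).$$
For each $\beta$ with $u+\beta_2\in Y$, choose $\gamma\in T$ such that this move decides $u+\beta_2+\gamma_2$. Put $\beta'=\beta+\gamma$. Since $\sum c_\gamma=0$ and $\delta\rho(T)\le1$, the inner sum has modulus at most $C\delta\rho(T)\,w(\delta\beta_1')$.

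No $\beta'$ occurs twice. Within one move, this follows from the disjointness of the sets $Y+\gamma_2$. Across moves, it holds because $u+\beta_2'$ becomes decided only once.

By (11), group $j$ therefore contributes at most $C\delta\rho_j^{1-d}\le C\delta$ to $|P_\delta h(u)|$. There are $O(\log(2/\delta))$ groups. By (11) with $\rho=1/\delta$, the final moves together contribute at most $C\delta^d$. This proves (9). ∎

## 6. Proof of Theorem C

Choose $\kappa\in(0,d)$ with $d+\kappa>\alpha$. Choose a $1$-sparse half-open cube $Q_0$ whose closure lies in $O$, and let $u_0$ be its center.

**Step 1: a weight with the required diffraction.** Take $\phi$ and $\varepsilon_{Q_0}$ from Lemma 4. Put $b=1/(2\max\phi)$ and $h_0=\chi_{W_0\setminus Q_0}$. By Lemma 3, there is $\delta_0\le\varepsilon_{Q_0}$ with $\sup|P_{\delta_0}h_0-\int h_0|\le b/4$.

The first projection of $L$ is dense and $\psi$ is continuous. So for each large $j$ we can choose $(x_j,y_j)\in L$ with $|x_j|<1$ and
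$$(j+1)^{-2}<\psi(|x_j|)<j^{-2}.$$
Then $|x_j|$ decreases strictly to $0$. Define $a_j>0$ by $2a_j^2=j^{-2}-(j+1)^{-2}$. Since $a_j=O(j^{-3/2})$, there is $J$ with $|x_J|\le\delta_0$ and $2\sum_{j\ge J}a_j\le b/4$. Set
$$g(u)=h_0(u)+\phi(u)\Big(b+\int h_0-P_{\delta_0}h_0(u)+2\sum_{j\ge J}a_j\cos(2\pi y_j\cdot u)\Big).$$

The expression in parentheses lies in $[b/2,3b/2]$. Thus $g\in\mathcal S$ equals $\chi_{W_0}$ outside $Q_0$, and $b\phi/2\le g\le3/4$ on $Q_0$.

Let $(x,y)\in L$ with $0<|x|\le\delta_0$. By Lemma 4(b), the contributions of $h_0$ and $\phi P_{\delta_0}h_0$ to $\widehat g(y)$ cancel. By Lemma 4(a), it follows that $\widehat g(y)=a_j$ if $(x,y)=\pm(x_j,y_j)$ with $j\ge J$, and $\widehat g(y)=0$ otherwise.

For $j>J$ and $|x_j|\le\varepsilon<|x_{j-1}|$, we therefore have $[g]_\varepsilon^2=j^{-2}$, while $(j+1)^{-2}<\psi(\varepsilon)<(j-1)^{-2}$. Hence
$$[g]_\varepsilon^2\sim\psi(\varepsilon)\qquad(\varepsilon\to0).\tag{13}$$

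**Step 2: rounding on successive shells.** Choose $\eta>0$ and concentric half-open cubes $Q_0\supset Q_1\supset\cdots$ shrinking to $u_0$, such that $Q_k$ is $2^k$-sparse and $\eta\le g\le1-\eta$ on $Q_1$. Put
$$\tau_k=2^{-k(d-\kappa)/2},\qquad\mu=(d+\kappa)/2.$$
Starting with $g_0=g$, we construct $g_k\in\mathcal S$ with $0\le g_k\le1$ such that:

(i) outside $Q_k$, the function $g_k$ is the indicator of a member of $\mathcal A$, and $g_{k+1}=g_k$;

(ii) on $Q_k$, we have $|g_k-g|\le\eta(1-2^{-k})$;

(iii) $[g_{k+1}-g_k]_\varepsilon\le C\tau_k\varepsilon^\mu$ for all $0<\varepsilon\le1$, with $C$ independent of $k$.

Suppose $g_k$ has been constructed. Apply Lemma 4 to $Q_{k+1}$, obtaining a function $\phi_k$ and a number $\varepsilon_k$. Then apply Lemma 5 to $A=Q_k\setminus Q_{k+1}$ and the weight $g_k\chi_A$, with $r=2^k$ and a small power of two $\delta\le\min(\varepsilon_k,2^{-k})$. This gives $h=\chi_E-g_k\chi_A$. Define
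$$g_{k+1}=g_k+h-\phi_kP_\delta h.$$

Both $\phi_k$ and $\varepsilon_k$ were fixed before $\delta$. By (9) and (4), we can choose $\delta$ so small that
$$\sup|\phi_kP_\delta h|\le\eta2^{-k-1},\qquad[\phi_kP_\delta h]_1\le\tau_k\varepsilon_k^\mu.\tag{14}$$
The function $g_{k+1}$ equals $g_k$ outside $Q_k$, equals $\chi_E$ on $A$, and equals $g_k-\phi_kP_\delta h$ on $Q_{k+1}$. So (i), (ii) and the bounds $0\le g_{k+1}\le1$ hold.

To prove (iii), note that Lemma 4(b) gives
$$\widehat{(g_{k+1}-g_k)}(y)=\big(1-\widehat K(x/\delta)\big)\widehat h(y)\qquad\big((x,y)\in L,\ |x|\le\varepsilon_k\big).$$
There are three ranges of $\varepsilon$.

- If $\varepsilon\le\delta$, the seminorm in (iii) is zero.
- If $\delta<\varepsilon\le\varepsilon_k$, it is at most $[h]_\varepsilon\le C\tau_k\varepsilon^\mu$, by (8).
- If $\varepsilon_k<\varepsilon\le1$, it is at most $[h]_\varepsilon+[\phi_kP_\delta h]_1\le C\tau_k\varepsilon^\mu$, by (8) and (14).

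This completes the induction.

**Step 3: the window.** At every point other than $u_0$, the sequence $g_k$ is eventually constant, with value $0$ or $1$. So $g_k\to\chi_{W'}$ in $L^2$ for a bounded set $W'$ with $W'\setminus Q_k\in\mathcal A$ for all $k$. Since $\partial W'\subset\partial(W'\setminus Q_k)\cup\overline{Q_k}$ for every $k$, the boundary of $W'$ is null.

Let $W$ be the closure of the interior of $W'$. It has null boundary, differs from $W'$ by a null set, and agrees with $W_0$ outside $\overline{Q_0}$. By (4) and (iii),
$$[\chi_W-g]_\varepsilon\le C\varepsilon^\mu\sum_{k\ge0}\tau_k=O(\varepsilon^\mu)=o\big(\psi(\varepsilon)^{1/2}\big),$$
because $2\mu>\alpha$. The triangle inequality and (13) give $Z(\varepsilon)=[\chi_W]_\varepsilon^2\sim\psi(\varepsilon)$. In particular $|W|>0$, so $W$ is a regular window. ∎

## 7. Proof of Corollary D

**Existence.** Let $d-1<s<2d$ and $\alpha=2d-s$. Then $0<\alpha<d+1\le2d$. For any $\lambda'>0$, Theorem C gives a regular window with $Z(\varepsilon)\sim\lambda'\varepsilon^\alpha$.

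Define measures on $[0,\infty)$ by $\nu_R([0,t])=R^\alpha Z(t/R)$. By (1),
$$R^{-s}V(R)=\int\Theta\,d\nu_R .$$
For each $t$, we have $\nu_R([0,t])\to\lambda't^\alpha$. By (4), we also have $\nu_R([0,t])\le Ct^{\max(\alpha,d)}$ for $t,R\ge1$. Since $\Theta(t)=O(t^{-d-1})$, summing over dyadic intervals shows that the tails of the integral are small uniformly in $R\ge1$. Therefore
$$R^{-s}V(R)\longrightarrow\lambda'\alpha\int_0^\infty\Theta(t)t^{\alpha-1}\,dt\in(0,\infty).$$
Choose $\lambda'$ so that this limit equals $\lambda$.

**Nonexistence.** Let $W$ be any window. By (4), $\sum_Lf(y)(1+|x|)^{-d-1}<\infty$. Dominated convergence in (1) gives $V(R)=o(R^{2d})$, which excludes $s\ge2d$.

If $V(R)\sim\lambda R^s$ with $s\le d-1$, then $R^{1-d}V(R)$ has a finite limit. By (2), the term indexed by $(x,y)$ in $R^{1-d}V(R)$ is at most $Cf(y)|x|^{-d-1}$, and it differs by $o(1)$ from
$$\pi^{-2}f(y)|x|^{-d-1}\cos^2(2\pi R|x|-\theta_d).\tag{15}$$
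Averaging any finite set of terms over $R$ shows that $\sum_{L\setminus0}f(y)|x|^{-d-1}<\infty$. Hence $R^{1-d}V(R)$ differs by $o(1)$ from the sum of the functions (15), which is almost periodic.

This sum is nonconstant. Indeed, terms of equal frequency have equal phase, and some weight is positive, because $f$ is positive near $0$ and the second projection of $L$ is dense. A nonconstant almost periodic function has no limit at infinity. This is a contradiction. ∎

**Remark (complexity of the window).** If $m=1$ and $W_0$ is an interval, the constructed window is a finite union of intervals outside each $Q_k$.

For $d=m=1$, no finite union of intervals satisfies the conclusion of Theorem C. To see this, consider for each primitive pair $\pm(x,y)\in L$ the open set
$$\{\varepsilon>0:x^2/\varepsilon^2+\varepsilon^2y^2<1\}.$$
These sets are pairwise disjoint because $L$ is unimodular, and each is bounded away from $0$. By connectedness, there are arbitrarily small $\varepsilon$ lying in none of them. For such $\varepsilon$, the points of $L$ with $|x|\le\varepsilon/4$ have second coordinates separated by at least $1/(2\varepsilon)$. A finite union of intervals has $f(y)\le Cy^{-2}$, so $Z(\varepsilon/4)\le C\varepsilon^2$ along these scales. This is incompatible with $Z\sim\psi$.
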